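\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[$C^2$ arrival times]{A short proof of the characterization of $C^2$ arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved that the arrival time of a mean convex flow is $C^2$ exactly when the flow stays smooth until it vanishes along a closed $C^1$ submanifold of cylindrical singularities. We give a short proof that does not use uniqueness of blowups or any of its consequences.
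\end{abstract}

\maketitle

\section{Introduction}

The level set method follows a moving front through its singularities by representing it as a level set of a function. It goes back to Osher and Sethian, \cite{OsSe}. For mean curvature flow, the theory of weak solutions is due to Evans and Spruck, \cite{ES}, and Chen, Giga and Goto, \cite{ChGG}.

Let $\Omega\subset\RR^{n+1}$ be a bounded domain whose boundary $M_0$ is smooth, connected and mean convex. The front starting at $M_0$ only moves inward, so the flow is recorded by one continuous function $u$ on $\overline\Omega$, the \emph{arrival time}. The front at time $t$ is $M_t=\{u=t\}$ and, by \cite{ES}, $u$ is a viscosity solution of
\begin{align}\label{e:arr}
	\Delta u-\Hess_u(\nn,\nn)=-1\, ,\qquad \nn=\frac{\nabla u}{|\nabla u|}\, .
\end{align}
A point of $\Omega$ is \emph{regular} if $u$ is smooth with $\nabla u\ne0$ near it. The remaining points form the \emph{singular set} $\cS$, which is compact and non-empty. Before the first singular time $T=\min_{\cS}u>0$, the $M_t$ are the classical smooth flow. The model solutions are
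\begin{align}
	Q_L(x)=-\frac{\dist(x,L)^2}{2(n-\ell)}\, ,
\end{align}
where $L\subset\RR^{n+1}$ is a subspace of dimension $\ell\leq n-1$. The level sets of $Q_L$ are shrinking cylinders $\Sph^{n-\ell}\times\RR^\ell$ with axis $L$.

Huisken showed that $u$ is $C^2$ for convex $M_0$, \cite{H1}, \cite{H2}, while Ilmanen's dumbbell shows that this fails in general, \cite{I}. Colding and Minicozzi proved that $u$ is always twice differentiable, \cite{CM3}, and then determined when it is $C^2$:\footnote{Here $C^2$ means $C^2$ in $\Omega$. If $H>0$ on $M_0$, then $u$ is smooth up to the boundary near $M_0$, so one may equally use $\overline\Omega$.}

\begin{Thm}[\cite{CM4}]\label{t:main}
The arrival time is $C^2$ if and only if the following two conditions hold:
\begin{enumerate}
\item $T$ is the only singular time, and the flow becomes extinct at $T$.
\item For some $k\leq n-1$, the set $\cS$ is a closed connected embedded $C^1$ submanifold of dimension $k$, and the blowup at each of its points is a cylinder $\Sph^{n-k}\times\RR^k$.
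\end{enumerate}
In this case, the axis of the cylinder at $p\in\cS$ is $T_p\cS$, and $\Hess_u(p)$ is $-\frac1{n-k}$ times the orthogonal projection onto $(T_p\cS)^\perp$.
\end{Thm}

Guo later proved a local version and used it to give a second proof of Theorem \ref{t:main}, \cite{G}. Both proofs, in both directions, rest on the uniqueness of cylindrical blowups, obtained from \L ojasiewicz inequalities in \cite{CM1}. They also use two of its consequences: the structure theory for $\cS$ in \cite{CM2} and the twice differentiability in \cite{CM3}.

The proof below uses none of these three results. That $C^2$ implies (1) and (2) is calculus: the equation determines the Hessian at a critical point, and the implicit function theorem then produces $\cS$. For the converse, we use only the standard blowup theory for mean convex flows up to the first singular time. The Gaussian density is constant on $\cS$, so Dini's theorem makes every blowup a cylinder, even when the center moves along $\cS$. The axis has no freedom to rotate, because it must contain the tangent plane of $\cS$.

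Several ideas are borrowed. That \eqref{e:arr} keeps $\nn$ out of the kernel of the Hessian, and the use of nearest points of $\cS$ in the converse, come from \cite{CM4}. Guo used the first of these to show that the maxima of $u$ on slices normal to the kernel are critical points, and hence local maxima, \cite{G}. Solving for the zeros of the normal part of a gradient is the usual first step in the Morse--Bott lemma; it is applied to an auxiliary function in the study of cylindrical singular sets in \cite{SWX}. Self-similarity of blowups along points of equal density is familiar from dimension reduction; cf. \cite{W1}.

\section{Flows with $C^2$ arrival time}

This section proves that (1) and (2) are necessary. We assume throughout it that $u$ is $C^2$. Near a point where $\nabla u\neq0$, the level sets are then a classical solution of mean curvature flow, so they are smooth by parabolic regularity. Thus $\cS=\{\nabla u=0\}$.

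\subsection{The Hessian on $\cS$}

The form of the Hessian at a critical point can be read off from the equation.

\begin{Lem}\label{l:hess}
Let $p\in\cS$, let $K$ be the kernel of $A=\Hess_u(p)$, and set $k=\dim K$. Then $k\leq n-1$ and $A=-\frac1{n-k}\,\Pi$, where $\Pi$ is orthogonal projection onto $K^\perp$.
\end{Lem}

\begin{proof}
First, $A\neq0$. Otherwise $u(p)-\epsilon|x-p|^2$ would touch $u$ from below at $p$ for every $\epsilon>0$, and the definition of a viscosity supersolution would give $2(n+1)\epsilon\geq1$.

Let $v$ be a unit eigenvector of $A$ with eigenvalue $\lambda\neq0$. Since $\nabla u(p+sv)=s\lambda v+o(s)$, we have $\nn(p+sv)\to\pm v$ as $s\downarrow0$. Passing to the limit in \eqref{e:arr} gives
\begin{align}\label{e:trace}
	\Tr A-\lambda=-1\, .
\end{align}
Hence all non-zero eigenvalues are equal, $A=\lambda\Pi$, and \eqref{e:trace} reads $(n-k)\lambda=-1$.
\end{proof}

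\subsection{Local structure of $\cS$}

The next lemma shows that, near any critical point, $\cS$ is a submanifold of maxima.

\begin{Lem}\label{l:local}
Each $p\in\cS$ has a neighborhood $U$ so that $\cS\cap U$ is a $C^1$ submanifold with tangent space $K$ at $p$. Moreover, $u=u(p)$ on $\cS\cap U$ and $u<u(p)$ on $U\setminus\cS$.
\end{Lem}

\begin{proof}
Translate so that $p=0$. The map $\Pi\nabla u$ is $C^1$, with differential $-\frac1{n-k}\Pi$ at $0$. By the implicit function theorem, there are balls $B\subset K$ and $B'\subset K^\perp$ about $0$ so that its zero set in $U=B\times B'$ is the graph $\Gamma$ of a $C^1$ map $f:B\to B'$, with $f(0)=0$ and $df(0)=0$. We take the balls so small that, in operator norm,
\begin{align}\label{e:close}
	\|\Hess_u-A\|<n^{-2}\quad\text{on }U\, .
\end{align}

Clearly $\cS\cap U\subset\Gamma$. Suppose that $\nabla u\ne0$ at some point of $\Gamma$. Then $\nn\in K$ there, so the trace of $A$ over $\nn^\perp$ is $-1-\frac1{n-k}$. By \eqref{e:arr}, the trace of $\Hess_u$ over $\nn^\perp$ is $-1$. But \eqref{e:close} says that these two traces differ by less than $\frac1n$, a contradiction. Thus $\cS\cap U=\Gamma$.

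Since $\nabla u=0$ on the connected $C^1$ graph $\Gamma$, we have $u=u(p)$ on it. Finally, for each $y\in B$, the function $u(y,\cdot)$ is strictly concave on $B'$ by \eqref{e:close}. Its critical point $f(y)$ is therefore its unique maximum.
\end{proof}

\subsection{Extinction}

Connectedness now turns the local statement into the global one.

\begin{Pro}\label{p:nec}
If $u$ is $C^2$, then (1), (2) and the last assertion of Theorem \ref{t:main} hold.
\end{Pro}

\begin{proof}
For $t<T$, the set $\{u\geq t\}$ is the compact region bounded by the connected smooth hypersurface $M_t$, so it is connected. The nested intersection $\{u\geq T\}$ of these sets is then connected as well. Its subset $\cS\cap\{u=T\}$ is non-empty and closed, and it is relatively open by Lemma \ref{l:local}. The two sets therefore coincide. As $\cS\subset\{u\geq T\}$, we get
\begin{align}
	\cS=\{u=T\}=\{u\geq T\}\, .
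\end{align}
This gives (1) and shows that $\cS$ is connected. By Lemma \ref{l:local}, $\cS$ is a closed embedded $C^1$ submanifold, with $T_p\cS$ equal to the kernel of $\Hess_u(p)$. Lemma \ref{l:hess} gives the formula for the Hessian and, with Taylor's theorem,
\begin{align}
	r^{-2}\big(u(p+rx)-T\big)\to Q_{T_p\cS}(x)\quad\text{in }C^2_{\rm loc}\text{ as }r\to0\, .
\end{align}
Negative numbers are regular values of $Q_{T_p\cS}$, so the corresponding level sets converge too. The blowup at $p$ is thus the multiplicity one cylinder with axis $T_p\cS$.
\end{proof}

\section{The arrival time is $C^2$ across the singular set}

We turn to the converse, and assume (1) and (2) throughout this section. Given $p_j\in\cS$ and $r_j\downarrow0$, define
\begin{align}
	u_j(x)=r_j^{-2}\big(u(p_j+r_jx)-T\big)\, ,\qquad M^j_t=\{u_j=t\}\, .
\end{align}
For $t<0$, the $M^j_t$ are smooth closed flows, defined on intervals that exhaust $(-\infty,0)$.

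\subsection{Limit flows}

We need three standard facts. Set $\Phi(x,t)=(-4\pi t)^{-n/2}e^{|x|^2/4t}$ for $t<0$.

\begin{itemize}
\item[(A)] \emph{Monotonicity} (Huisken, \cite{H1}). A smooth closed flow $N_t$ satisfies
\begin{align}\label{e:mono}
	\frac{d}{dt}\int_{N_t}\Phi=-\int_{N_t}\Big|\vec H-\frac{x^\perp}{2t}\Big|^2\,\Phi\, .
\end{align}
As a consequence, the area of $M_t$ in any ball of radius $R$ is at most $CR^n$, with $C$ depending only on $M_0$. This bound is scale invariant, so the integrals $\int_{M^j_t}\Phi$ pass to locally smooth limits.

\item[(B)] \emph{Limit flows} (White, \cite{W2}; Haslhofer and Kleiner, \cite[Theorems 1.12 and 1.14, Corollary 4.17]{HaK}). A subsequence of the $M^j_t$ converges smoothly, with multiplicity one, on compact subsets of $\RR^{n+1}\times(-\infty,0)$ to a smooth flow $N_t$.\footnote{The cited results hold for any blowup sequence of a mean convex flow, and give smooth convergence before the extinction time of the limit. That time is at least $0$ here, since each region $\{u_j\geq0\}$ contains the origin.} If $N_t$ is non-empty and self-similar, that is, $\vec H=\frac{x^\perp}{2t}$, then it is a static hyperplane or a shrinking cylinder $\{Q_L=t\}$.

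\item[(C)] \emph{Densities} (Stone, \cite{St}). The number $\Theta_\ell=\int_{\{Q_L=t\}}\Phi$ depends only on $n$ and $\ell=\dim L$, and $1<\Theta_0<\dots<\Theta_{n-1}$. For a hyperplane through the origin, the integral is $1$.
\end{itemize}

\subsection{Blowups along $\cS$}

The key point is that the blowup is the same for every choice of scales and of centers in $\cS$ approaching a given point.

\begin{Pro}\label{p:blow}
If $p_j\to p$, then $u_j\to Q_{T_p\cS}$ smoothly on compact subsets of $\RR^{n+1}\setminus T_p\cS$.
\end{Pro}

\begin{proof}
For $q\in\cS$ and $0<r<\sqrt T$, let
\begin{align}
	F_r(q)=(4\pi r^2)^{-n/2}\int_{M_{T-r^2}}e^{-|x-q|^2/4r^2}\, .
\end{align}
Each $F_r$ is continuous on the compact set $\cS$. As $r\downarrow0$, the $F_r$ decrease by \eqref{e:mono}, and their pointwise limit is the constant $\Theta_k$ by (2). By Dini's theorem, the convergence is uniform. Hence, for every $t<0$,
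\begin{align}\label{e:dini}
	\int_{M^j_t}\Phi=F_{r_j\sqrt{-t}}\,(p_j)\to\Theta_k\, .
\end{align}

Pass to a subsequence that converges to $N_t$ as in (B). Integrate \eqref{e:mono} for $M^j_t$ over a compact interval of negative times. The left side tends to zero by \eqref{e:dini}, so $\vec H=\frac{x^\perp}{2t}$ on $N_t$. Also, $\int_{N_t}\Phi=\Theta_k$ by \eqref{e:dini} and (A). Now (B) and (C) give $N_t=\{Q_L=t\}$ for a subspace $L$ of dimension $k$. The space-time tracks of $M^j_t$ and $N_t$ are the graphs of $u_j$ and $Q_L$, so smooth convergence of the flows gives
\begin{align}\label{e:conv}
	u_j\to Q_L\quad\text{smoothly on compact subsets of }\RR^{n+1}\setminus L\, .
\end{align}

It remains to identify $L$. Let $z\in T_p\cS$. Since $\cS$ is $C^1$ and $p_j\to p$, there are $z_j\to z$ with $p_j+r_jz_j\in\cS$. By (1), $u_j(z_j)=0$. If $z$ were not in $L$, then \eqref{e:conv} would give $u_j(z_j)\to Q_L(z)<0$. Thus $T_p\cS\subset L$, and the two are equal since both have dimension $k$. The limit does not depend on the subsequence, so the whole sequence converges.
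\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:nec}, we only need to show that (1) and (2) imply that $u$ is $C^2$. Recall that $u$ is continuous on $\Omega$ and smooth on $\Omega\setminus\cS$.

Suppose that $q_j\in\Omega\setminus\cS$ converge to $p\in\cS$. Let $p_j$ be a point of $\cS$ nearest to $q_j$, and write $q_j=p_j+r_jx_j$ with $r_j>0$ and $|x_j|=1$. Then $p_j\to p$, $r_j\to0$, and $x_j\perp T_{p_j}\cS$. As $\cS$ is $C^1$, it follows that $\dist(x_j,T_p\cS)\to1$. Proposition \ref{p:blow} therefore applies at the points $x_j$ and gives
\begin{align}
	\nabla u(q_j)=r_j\nabla u_j(x_j)\to0\, ,\qquad
	\Hess_u(q_j)=\Hess_{u_j}(x_j)\to-\frac{1}{n-k}\,\Pi_p\, ,
\end{align}
where $\Pi_p$ is orthogonal projection onto $(T_p\cS)^\perp$. Since $\Pi_p$ is continuous in $p\in\cS$, both $\nabla u$ and $\Hess_u$ extend continuously from $\Omega\setminus\cS$ to $\Omega$.

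To finish, we check that these extensions are the derivatives of $u$. Let $g$ be continuous on $\Omega$ and $C^1$ off $\cS$, and suppose that $\nabla g$ extends to a continuous field $G$ on $\Omega$. On any segment $[a,b]\subset\Omega$ that misses $\cS$,
\begin{align}\label{e:ftc}
	g(b)-g(a)=\int_0^1\big\langle G(a+s(b-a)),\,b-a\big\rangle\,ds\, .
\end{align}
Since $k\leq n-1$, the projection of $\cS$ to any hyperplane has measure zero there. Every segment in $\Omega$ thus has arbitrarily small translates that miss $\cS$, and \eqref{e:ftc} holds for all segments by continuity. Hence $g$ is $C^1$ with $\nabla g=G$. Applying this first to $u$ and then to its partial derivatives shows that $u$ is $C^2$.
\end{proof}

\begin{thebibliography}{ChGG}

\bibitem[ChGG]{ChGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

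\bibitem[CM1]{CM1} T.H. Colding and W.P. Minicozzi II, \emph{Uniqueness of blowups and \L ojasiewicz inequalities}, Ann. of Math. 182 (2015), 221--285.

\bibitem[CM2]{CM2} T.H. Colding and W.P. Minicozzi II, \emph{The singular set of mean curvature flow with generic singularities}, Invent. Math. 204 (2016), 443--471.

\bibitem[CM3]{CM3} T.H. Colding and W.P. Minicozzi II, \emph{Differentiability of the arrival time}, Comm. Pure Appl. Math. 69 (2016), 2349--2363.

\bibitem[CM4]{CM4} T.H. Colding and W.P. Minicozzi II, \emph{Regularity of the level set flow}, Comm. Pure Appl. Math. 71 (2018), 814--824.

\bibitem[ES]{ES} L.C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem[G]{G} S.-H. Guo, \emph{Singular set and curvature blow-up rate of the level set flow}, arXiv:2211.11464.

\bibitem[HaK]{HaK} R. Haslhofer and B. Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. 70 (2017), 511--546. Numbering as in arXiv:1304.0926.

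\bibitem[H1]{H1} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem[H2]{H2} G. Huisken, \emph{Local and global behaviour of hypersurfaces moving by mean curvature}, Proc. Sympos. Pure Math. 54, Part 1, Amer. Math. Soc., 1993, 175--191.

\bibitem[I]{I} T. Ilmanen, \emph{Generalized flow of sets by mean curvature on a manifold}, Indiana Univ. Math. J. 41 (1992), 671--705.

\bibitem[OsSe]{OsSe} S. Osher and J. Sethian, \emph{Fronts propagating with curvature-dependent speed: algorithms based on Hamilton--Jacobi formulations}, J. Comput. Phys. 79 (1988), 12--49.

\bibitem[St]{St} A. Stone, \emph{A density function and the structure of singularities of the mean curvature flow}, Calc. Var. Partial Differential Equations 2 (1994), 443--480.

\bibitem[SWX]{SWX} A. Sun, Z. Wang and J. Xue, \emph{Regularity of cylindrical singular sets of mean curvature flow}, arXiv:2509.01707.

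\bibitem[W1]{W1} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997), 1--35.

\bibitem[W2]{W2} B. White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003), 123--138.

\end{thebibliography}

\end{document}
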